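\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Se}{\mathbb S}
\newcommand{\J}{\mathcal J}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\projdim}{\operatorname{proj.dim}}
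\newcommand{\gldim}{\operatorname{gl.dim}}

\begin{document}

\title[Elementary proofs for $n$-hereditary monomial algebras]{Elementary proofs of the classification results for $n$-hereditary monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sand\o y and Thibault classified the $n$-hereditary truncated path algebras, the $2$-hereditary quadratic monomial algebras with planar preprojective algebra, and the $n$-representation-finite quadratic monomial algebras for $n\geq 3$. We derive these classifications from three short lemmas, two on derivations and one on syzygies, together with two direct computations of the Serre functor. For $n\geq 3$ the argument needs only the vanishing of $\Ext^j_\Lambda(D\Lambda,\Lambda)$ for $0<j<n$. It therefore also shows that no quadratic monomial algebra is $n$-representation-infinite for $n\geq 3$.
\end{abstract}

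\thanks{2020 {\em Mathematics Subject Classification.} 16G20 (Primary), 16E30, 16E40}
\thanks{{\em Key words and phrases.} $n$-hereditary algebra, monomial algebra, truncated path algebra, derivation, relation graph.}
\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory \cite{Iya07}, the part of the hereditary algebras is played by the $n$-hereditary algebras. These have global dimension $n$, and each of them is either $n$-representation-finite ($n$-RF) or $n$-representation-infinite ($n$-RI) \cite{IO11,HIO14}. Classifications are available only within special families. The Nakayama algebras were treated by Vaso \cite{Vas19}, and the truncated path algebras and quadratic monomial algebras by Sand\o y and Thibault \cite{ST24}. Related results concern radical square zero algebras \cite{Vas23} and gentle algebras \cite{HJS22}. The study of $2$-RF quadratic monomial algebras was continued in \cite{JSV24}, starting from the results of \cite{ST24}.

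The purpose of this paper is to give short proofs of the two main theorems of \cite{ST24}. As in that paper, we start from the \emph{vanishing-of-$\Ext$ condition}
\begin{equation}\label{eq:V}
\Ext^j_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Ext^j_\Lambda(D\Lambda,\Lambda)=0\qquad\text{for all }0<j<\gldim\Lambda,
\end{equation}
which holds for every $n$-hereditary algebra. We write $\J$ for the arrow ideal of a path algebra and $\A_m$ for the quiver $1\to2\to\cdots\to m$.

\begin{thma}[Proposition \ref{prop:linear}, Theorem \ref{thm:trunc}]
Let $\Lambda=kQ/\J^\ell$, where $\ell\geq2$ and $\J^\ell\neq0$.
\begin{enumerate}
\item If $Q$ is acyclic and $\Lambda$ satisfies \eqref{eq:V}, then $Q=\A_m$ for some $m$.
\item The algebra $\Lambda$ is $n$-hereditary, where $n=\gldim\Lambda$, if and only if $Q=\A_m$ for some $m$, and $\ell\mid m-1$ or $\ell=2$. When this holds, $n=2\frac{m-1}{\ell}$ and $\Lambda$ is $n$-RF.
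\end{enumerate}
\end{thma}

The assumption $\J^\ell\neq0$ is tacit in \cite{ST24}. Without it, $\Lambda=kQ$ is hereditary and $Q$ can be any acyclic quiver.

A \emph{star quiver} consists of a vertex $z$, some $r\geq1$ sources and some $s\geq1$ sinks, with one arrow from each source to $z$ and one arrow from $z$ to each sink. Let $\Gamma$ be given by the star quiver
\begin{equation}\label{eq:Gamma}
\begin{tikzpicture}[baseline=0pt,>=stealth]
\node (z) at (0,0) {$z$};
\foreach \i in {0,...,7} {\node (v\i) at (45*\i:1.5) {$\i$};}
\foreach \i in {0,2,4,6} {\draw[->] (v\i)--(z);}
\foreach \i in {1,3,5,7} {\draw[->] (z)--(v\i);}
\draw[dotted] (0,0) circle (0.8);
\end{tikzpicture}
\end{equation}
with the eight zero relations $x\to z\to x\pm1$, where $x\in\Z/8$ is even.

\begin{thmb}[Proposition \ref{prop:star}, Theorem \ref{thm:planar}, Theorem \ref{thm:higher}]
Let $\Lambda=kQ/I$ be a quadratic monomial algebra with $\gldim\Lambda=n<\infty$.
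\begin{enumerate}
\item Let $n=2$.
\begin{enumerate}
\item If $\Ext^1_{\Lambda^e}(\Lambda,\Lambda^e)=0$, then $Q$ is a star quiver.
\item If $\Lambda$ is $2$-hereditary and its preprojective algebra is a planar quiver with potential, then $\Lambda\cong k\A_3/\J^2$ or $\Lambda\cong\Gamma$. Both algebras are $2$-RF.
\end{enumerate}
\item Let $n\geq3$. If $\Lambda$ satisfies \eqref{eq:V}, in particular if $\Lambda$ is $n$-RF, then $\Lambda\cong k\A_{n+1}/\J^2$.
\end{enumerate}
\end{thmb}

Part (2) is proved in \cite{ST24} for $n$-RF algebras. The version above also rules out $n$-RI algebras.

The proofs in \cite{ST24} use Bardzell's bimodule resolution \cite{Bar97}, skeleta of modules \cite{DHZL08}, selfinjective and Calabi--Yau Jacobian algebras and their cuts \cite{HI11}, a theorem on Loewy lengths \cite{MV99}, and Vaso's classification. We need none of these. Theorem A(1) follows by comparing two path lengths. Theorem B rests on the fact that, at every vertex, the graph recording which incoming and outgoing arrows form a relation is connected. Apart from textbook material, we quote only that $n$-RF and $n$-RI algebras are $n$-hereditary, and the presentation of the preprojective algebra to which the planarity hypothesis refers.

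Several ideas come from earlier work. The use of \eqref{eq:V} as an obstruction is due to \cite{ST24}, and Lemma \ref{lem:reroute} is a common form of several cocycles written down there. The argument for Lemma \ref{lem:unique} is Vaso's \cite[Proposition 3.1]{Vas19}. Lemma \ref{lem:connected} has a predecessor in \cite[Section 4.1]{ST24}, where the matrix of second derivatives of a potential is shown to be indecomposable when the Jacobian algebra is selfinjective or Calabi--Yau. The case $Q=\A_m$ of Theorem A is due to Vaso \cite[Theorem 3]{Vas19}, and $\Gamma$ was already known to be $2$-RF (see \cite{HI11,ST24}). We prove both facts directly.

\subsection*{Setup}
We work over a field $k$, with $D=\Hom_k(-,k)$ and $\otimes=\otimes_k$. Quivers are finite and connected, and modules are finite-dimensional left modules. A path $p$ has tail $t(p)$, head $h(p)$ and length $|p|$. Paths compose from right to left, so the first arrow of $ba$ is $a$. The simple, projective and injective modules at a vertex $x$ are $S_x$, $P_x=\Lambda e_x$ and $I_x=D(e_x\Lambda)$, and $\Omega$ denotes the syzygy. Condition \eqref{eq:V} and the classes of algebras we consider are preserved on passing to $\Lambda^{\op}$, so each of our lemmas has a dual.

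\section{Preliminaries}

\subsection{$n$-hereditary algebras}
Let $\gldim\Lambda=n<\infty$. The Serre functor $\Se=D\Lambda\otimes^{\mathbf L}_\Lambda-$ is an autoequivalence of the bounded derived category satisfying $D\Hom(X,Y)\cong\Hom(Y,\Se X)$. It is computed on a projective resolution by replacing each $P_x$ with $I_x$. Put $\Se_n=\Se\circ[-n]$.

\begin{definition}[{\cite{HIO14}}]
The algebra $\Lambda$ is \emph{$n$-hereditary} if $\Ho^j(\Se_n^i\Lambda)=0$ whenever $i\in\Z$ and $j\notin n\Z$. It is \emph{$n$-RF} if for each $x$ there is an $i\geq0$ such that $\Se_n^{-i}P_x$ is an injective module. It is \emph{$n$-RI} if $\Se_n^{-i}\Lambda$ is a module for all $i\geq0$.
\end{definition}

By \cite[Theorem 3.4]{HIO14}, a connected algebra is $n$-hereditary if and only if it is $n$-RF or $n$-RI, and these two cases exclude each other. The next lemma is standard.

\begin{lemma}\label{lem:pd}
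Let $\Lambda$ be $n$-hereditary, and let $M\neq0$ be a module which is a direct summand of $\Se_n^i(D\Lambda)$ for some $i$. Then $\Ext^j_\Lambda(M,\Lambda)=0$ for $0<j<n$. Hence $\projdim M\in\{0,n\}$, and $\Lambda$ satisfies \eqref{eq:V}.
\end{lemma}

\begin{proof}
As $D\Lambda=\Se_n\Lambda[n]$, the space $D\Ext^j_\Lambda(M,\Lambda)\cong\Ho^{-j}(\Se M)$ is a summand of $\Ho^{2n-j}(\Se_n^{i+2}\Lambda)=0$. For the last sentence, note that $\Ext^d_\Lambda(M,\Lambda)\neq0$ for $d=\projdim M$, and that we may take $M=D\Lambda$.
\end{proof}

\subsection{Monomial algebras}\label{sec:chains}
Let $\Lambda=kQ/I$ be \emph{monomial}, that is, $I$ is admissible and generated by paths. The \emph{relations} are the minimal paths in $I$. The paths outside $I$ are called \emph{nonzero}, and they form a basis of $\Lambda$. From this basis one reads off that
\[
\Omega S_x=\bigoplus_{t(a)=x}\Lambda a\qquad\text{and}\qquad\Omega(\Lambda p)=\bigoplus_q\Lambda q
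\]
for every nonzero path $p$. Here $a$ runs over arrows, and $q$ runs over the nonzero paths starting at $h(p)$ such that $qp=0$ and no proper initial segment of $q$ has this property. By iteration, $\Omega^jS_x$ is a direct sum of modules with simple top, indexed by certain paths starting at $x$ (compare \cite{GHZ85}). We call these paths \emph{$j$-chains}, and we need them in two cases.
\begin{itemize}
\item If $\Lambda$ is \emph{truncated}, that is, $I=\J^\ell$, then the $j$-chains are the paths of length $\lambda(j)$, where $\lambda(2i)=i\ell$ and $\lambda(2i+1)=i\ell+1$.
\item If $\Lambda$ is \emph{quadratic}, that is, all relations have length $2$, then the $j$-chains are the paths $a_j\cdots a_1$ in which every $a_{i+1}a_i$ is a relation.
\end{itemize}
The global dimension of $\Lambda$ is the supremum of those $j$ for which a $j$-chain exists.

\subsection{Computing $\Ext^1_{\Lambda^e}(\Lambda,\Lambda^e)$}\label{sec:der}
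As a bimodule, $\Lambda^e$ is $\Lambda\otimes\Lambda\cong\Hom_k(D\Lambda,\Lambda)$ with the action $u(p\otimes q)v=up\otimes qv$. By \cite[Chapter IX]{CE56}, this gives the isomorphism in \eqref{eq:V}, and the group in degree $1$ vanishes if and only if every derivation $\delta\colon\Lambda\to\Lambda\otimes\Lambda$ is \emph{inner}, that is, $\delta(u)=u\xi-\xi u$ for some fixed $\xi\in\Lambda\otimes\Lambda$.

To define a derivation, we put $\delta(e_x)=0$ for all $x$, choose $\delta(a)\in e_{h(a)}\Lambda\otimes\Lambda e_{t(a)}$ for each arrow $a$, and check that
\[
\delta(w):=\sum_{w=uav}u\,\delta(a)\,v
\]
is zero for each relation $w$. The sum runs over all occurrences of arrows in $w$. Coefficients in $\Lambda\otimes\Lambda$ are always taken in the basis of tensors $p\otimes q$ of nonzero paths.

\section{The $n$-hereditary truncated path algebras}

\subsection{Two consequences of the vanishing-of-$\Ext$ condition}
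The following two lemmas are used for both main theorems.

\begin{lemma}\label{lem:reroute}
Let $\Lambda$ be monomial with $\Ext^1_\Lambda(D\Lambda,\Lambda)=0$. Let $a$ be an arrow, and let $q$ be a nonzero path starting at $t(a)$ whose first arrow is not $a$. Then there is a relation $uav$ with $qv\neq0$.
\end{lemma}

\begin{proof}
Otherwise, setting $\delta(a)=e_{h(a)}\otimes q$ and $\delta(b)=0$ for the other arrows defines a derivation. It is inner, so $e_{h(a)}\otimes q\in a\Lambda\otimes\Lambda+\Lambda\otimes\Lambda a$. But this space is spanned by basis tensors different from $e_{h(a)}\otimes q$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\Lambda$ be truncated or quadratic monomial, of finite global dimension $n$, and assume \eqref{eq:V}. If $x$ is a source and $j<n$, then at most one $j$-chain starts at $x$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Let $0<j<n$ and $M=\Omega^{j-1}S_x$. We may assume that $M\neq0$, so by induction its projective cover $P$ is indecomposable. Since $S_x$ is injective, $\Ext^1_\Lambda(M,P)\cong\Ext^j_\Lambda(S_x,P)=0$. Thus every map $\Omega M\to P$ extends to an endomorphism of $P$. If two $j$-chains start at $x$, then $\Omega M=A\oplus B$ with $A,B\neq0$. The projection onto $A$ then extends to an endomorphism of $P$ which is neither nilpotent nor invertible. This is impossible, as $\End_\Lambda(P)$ is local.
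\end{proof}

\subsection{The classification}
In this subsection, $\Lambda=kQ/\J^\ell$ with $\ell\geq2$ and $\J^\ell\neq0$, and $n=\gldim\Lambda$. There is a $2$-chain, so $n\geq2$. Moreover, $n$ is finite if and only if $Q$ is acyclic.

\begin{proposition}\label{prop:linear}
If $Q$ is acyclic and $\Lambda$ satisfies \eqref{eq:V}, then $Q=\A_m$ for some $m$.
\end{proposition}

\begin{proof}
By duality, it is enough to show that two distinct arrows $a,a'$ cannot have the same tail $y$. Suppose that they do.

If $a'$ is the first arrow of a path $q$ with $|q|<\ell$, then Lemma \ref{lem:reroute} gives a relation $uav$ with $|q|+|v|\leq\ell-1=|u|+|v|$. So $a$ is the first arrow of the path $ua$, which is longer than $q$. Alternating between $a$ and $a'$, we see that each of them is the first arrow of a path of length $\ell$.

Now take a path from a source $x$ to $y$, of length $d\geq0$, and choose $j$ with $\lambda(j)\leq d<\lambda(j+1)$. Then
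\[
d<\lambda(j+1)<\lambda(j+2)=\lambda(j)+\ell\leq d+\ell.
\]
Continuing this path through $a$ and through $a'$ therefore gives two distinct $(j+1)$-chains starting at $x$. It also gives a $(j+2)$-chain, so $j+1<n$. This contradicts Lemma \ref{lem:unique}.
\end{proof}

\begin{theorem}\label{thm:trunc}
The algebra $\Lambda$ is $n$-hereditary if and only if $Q=\A_m$ for some $m$, and $\ell\mid m-1$ or $\ell=2$. When this holds, $n=2\frac{m-1}{\ell}$ and $\Lambda$ is $n$-RF.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pd} and Proposition \ref{prop:linear}, we may assume that $Q=\A_m$. Write $m-1=c\ell+\rho$ with $c\geq1$ and $0\leq\rho<\ell$. By Section \ref{sec:chains}, $n=2c$ if $\rho=0$, and $n=2c+1$ otherwise. Let $M(x,y)$ be the uniserial module with top $S_x$ and socle $S_y$, so that
\[
P_x=M(x,\min(x+\ell-1,m)),\qquad I_y=M(\max(y-\ell+1,1),y).
\]

Fix $0<j<\ell$. Put $x_0=1$, $x_1=j+1$ and $x_{i+2}=x_i+\ell$, and let $d$ be maximal with $x_d\leq m$. The minimal projective resolution of $I_j=M(1,j)$ is $P_{x_d}\to\cdots\to P_{x_0}$. Hence $\Se I_j$ is the complex $I_{x_d}\to\cdots\to I_{x_0}$, whose differentials are nonzero. The map $I_{x_i}\to I_{x_{i-1}}$ has kernel $M(x_{i-1}+1,x_i)$. It is onto for $i=1$, and has image $M(x_{i-2}+1,x_{i-1})$ for $i\geq2$. Thus
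\begin{equation}\label{eq:nakayama}
\projdim I_j=d\qquad\text{and}\qquad\Se I_j\cong M(x_{d-1}+1,x_d)[d].
\end{equation}

If $\rho=0$ or $\ell=2$, then $d=n=2\frac{m-1}{\ell}$, $x_d=m$ and $x_{d-1}=m-\ell+j$. So $\Se_nI_j\cong P_{m-\ell+j+1}$ for $0<j<\ell$. All other indecomposable projectives are injective, so $\Lambda$ is $n$-RF.

Suppose instead that $\rho>0$ and $\ell\geq3$, so that $n=2c+1\geq3$. If $\rho=1$, then \eqref{eq:nakayama} gives $\projdim I_2=n-1$. If $\rho\geq2$, it gives $\Se_nI_1\cong S_{c\ell+2}$. This module has projective dimension $1$, because its syzygy is $M(c\ell+3,m)=P_{c\ell+3}$. In both cases, $\Lambda$ is not $n$-hereditary by Lemma \ref{lem:pd}.
\end{proof}

\section{The $n$-hereditary quadratic monomial algebras}

Throughout this section, $\Lambda=kQ/I$ is a quadratic monomial algebra of finite global dimension $n\geq2$.

\begin{definition}
The \emph{relation graph} $G_y$ of a vertex $y$ is the following bipartite graph. Its vertices are the \emph{incoming} arrows $a$, with $h(a)=y$, and the \emph{outgoing} arrows $b$, with $t(b)=y$; a loop appears once on each side. There is an edge between $a$ and $b$ when $ba$ is a relation.
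\end{definition}

This is a local version of the relation quiver of \cite{CSZ18}. For the centre of a star quiver, it is the bipartite complement of the graph studied in \cite{JSV24}.

\begin{lemma}\label{lem:connected}
If $\Ext^1_\Lambda(D\Lambda,\Lambda)=0$, then every $G_y$ is connected. It remains connected, or becomes empty, if we delete an incoming arrow $p$, an outgoing arrow $q$ and all their neighbours.
\end{lemma}

\begin{proof}
For the first claim, put $p=q=e_y$. In both cases, the graph $G'$ in question consists of the incoming arrows $a\neq p$ with $qa\neq0$ and the outgoing arrows $b\neq q$ with $bp\neq0$. Let $\chi$ be the indicator function of a connected component of $G'$, extended by zero to $G_y$. Put
\[
\delta(b)=\chi(b)\,bp\otimes q\quad(b\text{ outgoing}),\qquad\delta(a)=-\chi(a)\,p\otimes qa\quad(a\text{ incoming}),
\]
adding the two values on a loop at $y$, and let $\delta$ vanish on the other arrows.

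Let $ba$ be a relation. After discarding the terms of $\delta(ba)=\delta(b)a+b\delta(a)$ which contain the factor $ba$, nothing is left unless $h(a)=y$, in which case
\[
\delta(ba)=(\chi(b)-\chi(a))\,bp\otimes qa.
\]
If $bp\otimes qa\neq0$, then $a\neq p$ and $b\neq q$ because $ba=0$. So $a$ and $b$ are adjacent vertices of $G'$, and $\chi(a)=\chi(b)$. Hence $\delta$ is a derivation, and $\delta(u)=u\xi-\xi u$ for some $\xi$.

Let $\mu$ be the coefficient of $p\otimes q$ in $\xi$. For an outgoing arrow $b$ in $G'$, comparing the coefficients of $bp\otimes q$ in $\delta(b)=b\xi-\xi b$ gives $\chi(b)=\mu$, since $q\neq b$. For an incoming arrow $a$ in $G'$, the coefficients of $p\otimes qa$ give $\chi(a)=\mu$ in the same way. So $\chi$ is constant on $G'$.
\end{proof}

\begin{corollary}\label{cor:ends}
Assume that $\Ext^1_\Lambda(D\Lambda,\Lambda)=0$, and let $a_n\cdots a_1$ be an $n$-chain.
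\begin{enumerate}
\item The vertex $t(a_1)$ is a source, and $a_1$ is the only arrow incident with it.
\item In $G_{h(a_1)}$, no incoming arrow $a'\neq a_1$ is adjacent to all neighbours of $a_1$.
\end{enumerate}
The dual statements hold for $a_n$.
\end{corollary}

\begin{proof}
There is no $(n+1)$-chain, so the outgoing arrow $a_1$ is isolated in the connected graph $G_{t(a_1)}$. This proves (1). For (2), the dual of Lemma \ref{lem:reroute} gives a relation $ua_1v$ with $ua'\neq0$. By (1), the path $v$ is trivial, so $u$ is a neighbour of $a_1$ but not of $a'$.
\end{proof}

\subsection{The case $n=2$}
By \cite[Theorem 6.10]{Kel11}, the preprojective algebra $\Pi(\Lambda)=T_\Lambda\Ext^2_\Lambda(D\Lambda,\Lambda)$ is given by the following quiver with potential (QP). The quiver $Q_\Lambda$ is $Q$ with a new arrow $c_{ba}\colon h(b)\to t(a)$ for each relation $ba$, and the potential is $W_\Lambda=\sum c_{ba}ba$. A QP without loops or $2$-cycles is \emph{planar} if its quiver embeds in the plane so that each bounded face is enclosed by an oriented cycle, and the terms of the potential are these cycles.

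\begin{theorem}\label{thm:planar}
Let $\Lambda$ be $2$-hereditary, and assume that $\Pi(\Lambda)$ is a planar QP. Then $\Lambda$ is isomorphic to $k\A_3/\J^2$ or to the algebra $\Gamma$ of \eqref{eq:Gamma}. Both algebras are $2$-RF.
\end{theorem}

We first determine the quiver, without assuming planarity.

\begin{proposition}\label{prop:star}
If $n=2$ and $\Ext^1_\Lambda(D\Lambda,\Lambda)=0$, then $Q$ is a star quiver.
\end{proposition}

\begin{proof}
Let $z$ be the middle vertex of a relation. The graph $G_z$ is connected and has an edge, so each arrow incident with $z$ lies in a $2$-chain with middle vertex $z$. By Corollary \ref{cor:ends}(1) and its dual, the other end of this arrow is a source or a sink which meets no further arrow. As $Q$ is connected, it is a star with centre $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
By Lemma \ref{lem:pd} and Proposition \ref{prop:star}, $Q$ is a star with centre $z$, and $\Lambda$ is determined by the connected bipartite graph $G=G_z$. An arrow borders at most two faces, so it lies in at most two terms of $W_\Lambda$. Thus all degrees in $G$ are at most $2$, and $G$ is a path or a cycle of even length.

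Every vertex of $G$ is an end of a $2$-chain. By Corollary \ref{cor:ends}(2) and its dual, the neighbourhood of one vertex is never contained in that of another vertex on the same side. This excludes the cycle of length $4$, and also the paths with at least three vertices, as one sees by comparing the first vertex with the third. If $G$ is a single edge, then $\Lambda\cong k\A_3/\J^2$, which is $2$-RF by Theorem \ref{thm:trunc}.

We are left with the cycles of length $2r\geq6$. Label the vertices of $G$, and the corresponding outer vertices of $Q$, cyclically by $\Z/2r$, with even labels for the sources. If $r\geq5$, then deleting $0$, $5$ and their neighbours leaves the two components $\{2,3\}$ and $\{7,\ldots,2r-2\}$, contrary to Lemma \ref{lem:connected}. Hence $r\in\{3,4\}$.

The module $I_0=S_0$ has the projective resolution $P_{-1}\oplus P_1\to P_z\to P_0$. So $\Se_2I_0$ is the complex
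\[
I_{-1}\oplus I_1\longrightarrow I_z\longrightarrow I_0
\]
in degrees $0,1,2$. These four injectives have dimension at most $1$ at each vertex. The support of $I_z$ consists of $z$ and all sources, and that of $I_{\pm1}$ consists of $\pm1$, $z$ and the sources other than $0$ and $\pm2$, with matching signs. Each of the three maps is nonzero at every vertex common to the two supports. Since $2\neq-2$ in $\Z/2r$, the complex is exact in degrees $1$ and $2$. Therefore $\Se_2I_0$ is a module, which has dimension $1$ at $-1$, $1$, $z$ and each source outside $\{-2,0,2\}$, and is zero elsewhere. It is indecomposable because $\Se_2$ is an equivalence, so all arrows within its support act nontrivially.

If $r=3$, then $\Se_2I_0\cong P_z/P_3$ has projective dimension $1$, contrary to Lemma \ref{lem:pd}. Hence $r=4$, that is, $\Lambda\cong\Gamma$.

It remains to see that $\Gamma$ is $2$-RF. For $r=4$, the computation above gives $\Se_2I_0\cong P_4$. By rotation, $\Se_2I_x\cong P_{x+4}$ for all even $x$, and by duality the same holds for all odd $x$. So it suffices to show that $X=\Se_2I_z$ is isomorphic to $P_z$. For all $i\in\Z$ we have $\Hom(I_x,I_z[i])=0$ if $x$ is even, and $\Hom(I_z,I_x[i])=0$ if $x$ is odd. Apply $\Se_2$, followed in the even case by Serre duality. Since $S_x=I_x$ for even $x$ and $S_x=P_x$ for odd $x$, we obtain
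\[
\Hom(X,S_x[i])=0\qquad\text{for all }x\neq z\text{ and }i\in\Z.
\]
Hence the minimal projective resolution of $X$ involves only $P_z$. As $\End_\Gamma(P_z)=k$ and $X$ is indecomposable, $X$ is a shift of $P_z$. The shift is zero because $\Hom(P_1,X)\cong\Hom(I_5,I_z)\neq0$.
\end{proof}

\begin{remark}
Planarity was used only to bound the degrees in $G$. For this it is enough that $\Pi(\Lambda)$ be isomorphic, as an algebra with its arrow ideal, to the Jacobian algebra of some planar QP $(Q',W')$. Indeed, we can then identify $Q'$ with $Q_\Lambda$. For each relation $ba$, the space $e_{h(b)}(\J^2/\J^3)e_{t(a)}$ vanishes in $\Pi(\Lambda)$. So $ba$ occurs in a cyclic derivative of $W'$, which means that $c_{ba}ba$ encloses a face.
\end{remark}

\subsection{The case $n\geq3$}
Here the vanishing-of-$\Ext$ condition alone determines the algebra.

\begin{theorem}\label{thm:higher}
If $n\geq3$ and $\Lambda$ satisfies \eqref{eq:V}, then $\Lambda\cong k\A_{n+1}/\J^2$.
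\end{theorem}

\begin{proof}
Choose an $n$-chain $a_n\cdots a_1$, with $a_i\colon y_{i-1}\to y_i$. By Corollary \ref{cor:ends}(1) and its dual, $y_0$ is a source meeting only $a_1$, and $y_n$ is a sink meeting only $a_n$. For $0<i<n$, consider the following statements about $G_{y_i}$:
\begin{enumerate}[(a)]
\item $a_{i+1}$ is the only neighbour of $a_i$;
\item $a_i$ is the only neighbour of $a_{i+1}$.
\end{enumerate}
For $i\leq n-2$, only one $(i+1)$-chain starts at $y_0$ by Lemma \ref{lem:unique}, so (a) holds. Dually, (b) holds for $i\geq2$. Since $n\geq3$, we have (a) for $i=1$, and then Corollary \ref{cor:ends}(2) says precisely that (b) holds for $i=1$. Dually, (a) holds for $i=n-1$.

Thus, for $0<i<n$, the edge between $a_i$ and $a_{i+1}$ is a connected component of $G_{y_i}$. By Lemma \ref{lem:connected}, it is all of $G_{y_i}$, so $a_i$ is the only arrow ending at $y_i$ and $a_{i+1}$ is the only arrow starting there. As $Q$ is connected and $y_0$ is a source, $Q=\A_{n+1}$, and every path of length $2$ is a relation.
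\end{proof}

Combining this with Lemma \ref{lem:pd} and Theorem \ref{thm:trunc} gives the following.

\begin{corollary}
For $n\geq3$, the only $n$-hereditary quadratic monomial algebra is the $n$-RF algebra $k\A_{n+1}/\J^2$. In particular, no quadratic monomial algebra is $n$-RI.
\end{corollary}

\end{document}
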